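\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath, amsthm, amssymb}

\newcommand{\A}{\mathcal{A}}
\newcommand{\Shi}{\mathrm{Shi}}
\newcommand{\Cat}{\mathrm{Cat}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\pr}{\mathrm{pr}}

\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{corollary}[subsection]{Corollary}

\begin{document}

\title[Noncrystallographic Shi and Catalan arrangements]%
{Nonexistence of noncrystallographic \\ Shi and Catalan arrangements}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
For a Weyl group, the extended Shi and Catalan arrangements replace each
reflecting hyperplane by $m$ parallel hyperplanes, and their characteristic
polynomials are determined by the Coxeter number and the exponents. The same
polynomials make sense for every finite reflection group. We show that in
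types $H_3$ and $H_4$ they are \textit{not}\/ attained by any placement of
the parallel hyperplanes, for any $m\geq 2$. Hence in rank at least three an
irreducible Coxeter multiarrangement of constant multiplicity $m\geq2$ has a
free extension if and only if the group is crystallographic. For all
irreducible groups of rank at least two, including the dihedral ones, we also
find every placement with the Catalan polynomial, and every placement with the
Shi polynomial that contains the reflecting hyperplanes. They all come from
crystallographic root systems.
\end{abstract}

\maketitle

\section{Introduction}

The Shi and Catalan arrangements of a crystallographic root system give a
geometric model for much of Coxeter--Catalan combinatorics. Shi~\cite{Sh}
proved that the first has $(h+1)^\ell$ regions, where $h$ is the Coxeter
number and $\ell$ is the rank. The dominant regions of the extended Catalan
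arrangements are counted by the Fuss--Catalan numbers~\cite{Ath}.
Yoshinaga~\cite{Y1} explained these product formulas by proving that the cones
over the extended Shi and Catalan arrangements are free. His proof starts from
Terao's theorem~\cite{ST,T} that a Coxeter arrangement with constant
multiplicity is a free multiarrangement.

Terao's theorem and the product formulas are available for every finite
reflection group, but the construction of the arrangements uses the root
lattice. Chen and Kriloff~\cite{CK} studied the direct analogue of the Catalan
arrangement in the noncrystallographic types and found too many dominant
regions, for instance $41$ instead of $32$ in type $H_3$.
Armstrong~\cite[Section 5.4.1]{Arm} then asked for substitutes for the root
poset, and constructed them in the dihedral types and in type $H_3$. Cuntz and
Stump~\cite{CS} showed by computer search that no poset of type $H_4$ has all
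the expected properties. None of this decides whether the arrangements
themselves exist, since the hyperplanes might be unevenly spaced or placed
without symmetry. In algebraic terms this is Yoshinaga's problem~\cite{Y3} of
deciding which free multiarrangements have a free extension, for the
noncrystallographic members of Terao's family. Free multiarrangements with no
free extension are given in~\cite{Y3} and, for nonconstant multiplicities in
type $B$, in~\cite{HMW}. We know of no earlier result on constant
multiplicities in types $H_3$ and $H_4$.

To describe the results we need two definitions, which are discussed further
in Section~\ref{se:Properties}. Let $W$ be an irreducible finite reflection
group of rank $\ell\geq2$, with exponents $e_1,\dots,e_\ell$. We call its
reflecting hyperplanes \textit{mirrors}. An \textit{$m$-fold deformation}\/ is
an affine arrangement $\A$ consisting of $m$ distinct translates of each
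mirror, chosen arbitrarily. It is \textit{tight}\/ if its characteristic
polynomial is
\[
 \chi(\A,t)=\prod_{i=1}^{\ell}(t-d_i),\qquad\hbox{where }
 d_i=\begin{cases} kh &\hbox{if } m=2k,\\ kh+e_i &\hbox{if } m=2k+1.\end{cases}
\]
The extended Shi arrangements ($m$ even) and the extended Catalan arrangements
($m$ odd) of Weyl groups are tight.

Our main result, Theorem~\ref{thm:H} in Section~\ref{se:H}, is that types
$H_3$ and $H_4$ have \textit{no}\/ tight $m$-fold deformation for any
$m\geq2$. For example, no $2$-fold deformation of type $H_3$ has
characteristic polynomial $(t-10)^3$, and no $3$-fold deformation has
characteristic polynomial $(t-11)(t-15)(t-19)$. The case $m=2$ is the delicate
one, because every rank two subsystem of $H_3$ does have a tight $2$-fold
deformation. We show that these cannot be made to agree.

In Section~\ref{se:Dihedral}, Theorem~\ref{thm:dihedral}, we classify for all
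dihedral types $I_2(n)$ the tight $3$-fold deformations, and the tight
$2$-fold deformations that contain the mirrors. They exist only for
crystallographic $n$. Theorem~\ref{thm:criterion} in
Section~\ref{se:Criterion} extends this classification to every rank. It
characterizes the Shi and Catalan arrangements, and with them the
crystallographic root systems, by their characteristic polynomials.

The idea we take from~\cite{CK} is that hyperplanes which meet form an
antichain, so that a count of regions becomes a question about a partial
order. We use it in the dihedral types, where tightness says that the roots
defining the affine lines contain exactly one antichain of size two, and this
fixes their lengths. Antichains also appear in type $A_2$, where the triple
points of a deformation form an
antichain in a product of three chains. Tightness says that this antichain is
as large as possible, and a theorem of Griggs~\cite{G} then forces equal
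spacing. The reduction to rank two is due to Yoshinaga~\cite{Y2} and to Abe
and Yoshinaga~\cite{AY}. No computer calculation is used.

These results have two consequences. First, they settle the extension problem
for constant multiplicities on irreducible Coxeter arrangements of rank at
least three. Second, they show that Armstrong's posets of types $H_3$ and
$I_2(n)$, $n=5$ or $n\geq7$, are not accompanied by a Catalan arrangement,
although they have the expected enumerative properties. In rank two our answer
is incomplete. We do not treat the noncrystallographic dihedral types with
$m\geq4$, or the $2$-fold deformations of $I_2(n)$, $n\geq7$, that omit a
mirror (see Table~\ref{ta:summary}).

\section{Properties of Deformations and Antichains}
\label{se:Properties}

Let $W$ act on an $\ell$-dimensional Euclidean space $V$ with inner product
$(\cdot\mid\cdot)$. Let $\Phi$ be its root system in the sense of~\cite{H},
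normalized to consist of unit vectors. A \emph{chamber} is a connected
component of the complement of the mirrors. For $\beta\neq0$ and
$c\in\mathbb R$ put $H_{\beta,c}=\{v\in V\mid (v\mid\beta)=c\}$.

\subsection{Deformations}
An $m$-fold deformation is given by $m$-element sets
$X_\alpha\subset\mathbb R$ of \emph{offsets}, one for each $\alpha\in\Phi$,
with $X_{-\alpha}=-X_\alpha$:
\[ \A=\{H_{\alpha,c}\mid \alpha\in\Phi,\ c\in X_\alpha\}. \]
Let $b_2(\A)$ be the coefficient of $t^{\ell-2}$ in $\chi(\A,t)$. Translating
or dilating $\A$ does not change $\chi(\A,t)$. If $\Psi$ contains exactly one
nonzero vector on each root line, put
\[ \Shi(\Psi)=\{H_{\beta,c}\mid\beta\in\Psi,\ c=0,1\},\qquad
   \Cat(\Psi)=\{H_{\beta,c}\mid\beta\in\Psi,\ c=-1,0,1\}. \]
We call $\Psi$ \emph{crystallographic} if it is a positive system of a
crystallographic root system. Every $2$-fold deformation that contains the
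mirrors is $\Shi(\Psi)$ for a unique $\Psi$, which need not be
crystallographic or lie in a half-space.

A \emph{root plane} is a two-dimensional subspace $P$ spanned by roots. The
set $\Phi\cap P$ is a root system of some type $I_2(n)$, $n\geq2$. The lines
$H_{\alpha,c}\cap P$ with $\alpha\in\Phi\cap P$ and $c\in X_\alpha$ form an
$m$-fold deformation $\A_P$ of it. For $I_2(n)$ the numbers $d_1,d_2$ are
$kn,kn$ if $m=2k$, and $kn+1,\,kn+n-1$ if $m=2k+1$. We use these values also
for the reducible type $I_2(2)$, and write them $d_1^P,d_2^P$ when referring
to $P$.

\subsection{Derivations} \label{se:facts}
Let $D(W,m)$ be the module of polynomial maps $\theta:V\to V$ such that
$(\theta(v)\mid\alpha)$ is divisible by $(v\mid\alpha)^m$ for every root
$\alpha$. Let $D(\A)$ be the module of those for which
$(\theta(v)\mid\alpha)$ is divisible by
$\prod_{c\in X_\alpha}((v\mid\alpha)-c)$ for every $\alpha$. The Ziegler
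restriction of the cone over $\A$ to the hyperplane at infinity is the Coxeter
arrangement with constant multiplicity $m$, whose module of derivations is
$D(W,m)$. We use the following known results.
\begin{enumerate}
\item[(F1)] $D(W,m)$ is free, with a homogeneous basis of degrees
$d_1,\dots,d_\ell$ \cite{ST,T}.

\item[(F2)] If $\ell=2$, then $b_2(\A)\geq d_1d_2$. If equality holds, then
every nonzero homogeneous element of $D(W,m)$ is the part of highest degree of
an element of $D(\A)$ \cite{Y2}.

\item[(F3)] $\sum_{i<j}d_id_j=\sum_P d_1^Pd_2^P$, where $P$ runs over the root
planes. This is \cite[Theorem 3.3]{ATW} combined with (F1).

\item[(F4)] If $b_2(\A)=\sum_{i<j}d_id_j$, then the cone over $\A$ is free
\cite[Theorem 5.1]{AY}. If the cone is free, then
$\chi(\A,t)=\prod_i(t-d_i)$, by Ziegler's restriction theorem~\cite{Z} and
Terao's factorization theorem~\cite{OT}.

\item[(F5)] If $\Psi$ is crystallographic, then the hyperplanes $H_{\beta,c}$
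with $\beta\in\Psi$, $c\in\mathbb Z$ and $-m/2<c\leq m/2$ form a tight
$m$-fold deformation \cite{Y1}.
\end{enumerate}

\begin{proposition} \label{prop:local}
For an $m$-fold deformation $\A$ we have $b_2(\A)\geq\sum_{i<j}d_id_j$, and
the following are equivalent.
\begin{enumerate}
\item[(i)] $\A$ is tight.
\item[(ii)] $b_2(\A)=\sum_{i<j}d_id_j$.
\item[(iii)] $\A_P$ is tight for every root plane $P$.
\item[(iv)] The cone over $\A$ is free.
\end{enumerate}
\end{proposition}

\begin{proof}
Each intersection of codimension two in $\A$ is orthogonal to a unique root
plane, so $b_2(\A)=\sum_Pb_2(\A_P)$. Since $\A_P$ has $d_1^P+d_2^P$ lines, it
is tight exactly when $b_2(\A_P)=d_1^Pd_2^P$. The inequality and the
equivalence of (ii) and (iii) now follow from (F2) and (F3). Clearly (i)
implies (ii), and (F4) gives (ii)$\Rightarrow$(iv)$\Rightarrow$(i).
\end{proof}

\subsection{Remark} \label{rem:complex}
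A \emph{free extension} in the sense of~\cite{Y3} of the Coxeter arrangement
with multiplicity $m$ is a free cone over an $m$-fold deformation whose
offsets may be complex. Complex offsets give no new characteristic
polynomials. Indeed, which hyperplanes coincide, and which sets of hyperplanes
have a common point, is decided by the vanishing of finitely many real linear
forms in the offsets. Choose an $\mathbb R$-linear map $\mathbb C\to\mathbb R$
that sends none of the nonzero values of these forms to zero. Applying it to
the offsets gives a real deformation with the same intersection poset. Thus a
free extension exists if and only if a tight real deformation exists.

\subsection{Counting in the plane} \label{se:count}
Let $\A$ be an arrangement of $N$ lines in a plane, and let $\mu_p$ be the
number of lines through an intersection point $p$. Then
$b_2(\A)=\sum_p(\mu_p-1)$, and $\A$ has $1+N+b_2(\A)$ regions. Equivalently,
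for any ordering of the lines,
\begin{equation} \tag{*} \label{eq:order}
 b_2(\A)=\sum_{H\in\A}\#\{\hbox{points in which $H$ meets an earlier line}\}.
\end{equation}
In the same way, the number of regions inside a convex open set $C$ is one
more than the number of lines meeting $C$, plus $\sum_{p\in C}(\mu_p-1)$.

\subsection{Antichains}
Each chamber $C$ defines a partial order on the vectors that are positive on
$C$, in which $\beta\leq_C\gamma$ means that $(v\mid\gamma-\beta)\geq0$ for
all $v\in C$. On the positive roots this is the root order of~\cite{CK}. We
call a pair $\{\beta,\gamma\}$ an \emph{antichain} if, for some chamber $C$,
the vectors $\beta$ and $\gamma$ are positive on $C$ and incomparable under
$\leq_C$. The first equivalence below is \cite[Proposition 2.14]{CK}, applied
to all chambers at once.

\begin{proposition} \label{prop:antichain}
Let $\ell=2$ and let $\beta,\gamma$ be linearly independent. The following are
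equivalent.
\begin{enumerate}
\item[(i)] $\{\beta,\gamma\}$ is an antichain.
\item[(ii)] The point $H_{\beta,1}\cap H_{\gamma,1}$ lies on no mirror.
\item[(iii)] $\beta-\gamma$ is not parallel to a root.
\end{enumerate}
\end{proposition}

\begin{proof}
Suppose that $\beta$ and $\gamma$ are positive on $C$. They are incomparable
if and only if $\beta-\gamma$ takes both signs on $C$. As $C$ is open and
convex, this holds if and only if $\beta-\gamma$ vanishes at some $v\in C$,
and such a $v$ can be scaled to lie on both lines. Conversely, if the lines
meet in a chamber, then $\beta$ and $\gamma$ are positive at the intersection
point, and hence on that chamber provided that they are parallel to roots.
This proves that (i) and (ii) are equivalent for vectors parallel to roots,
which is the only case we use and which we assume from now on. The
intersection point spans the line orthogonal to $\beta-\gamma$, so (ii) and
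(iii) are equivalent.
\end{proof}

Our second use of antichains concerns the poset $[m]^3$, where $[m]$ is the
chain $1<2<\dots<m$. Its \emph{level} $L$ is the set of $(i,j,l)$ with
$i+j+l=L$. The largest levels are those with
$|L-\frac32(m+1)|\leq\frac12$, and they have $\lceil 3m^2/4\rceil$ elements.
Griggs~\cite{G} proved that in a product of chains of sizes
$k_1\geq\dots\geq k_r\geq2$ with $k_1\leq1+\sum_{i\geq2}(k_i-1)$, the
antichains of maximum size are exactly the largest levels. This applies to
$[m]^3$ for all $m\geq2$. The next lemma is in essence the case of equality in
a classical rearrangement inequality~\cite{Ga}.

\begin{lemma} \label{lem:A2}
Let $\A$ be a tight $m$-fold deformation of type $A_2$, with $m\geq2$, and let
$\alpha,\beta,\gamma$ be roots with $\alpha+\beta+\gamma=0$. Then
$X_\alpha,X_\beta,X_\gamma$ are arithmetic progressions with the same
difference $\delta>0$. The sum of their centers is $0$ if $m$ is odd, and
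$\pm\delta/2$ if $m$ is even.
\end{lemma}

\begin{proof}
List the three sets in increasing order as $(x_i)$, $(y_j)$ and $(z_l)$. The
triple points of $\A$ correspond to the elements of
\[ \Lambda=\{(i,j,l)\in[m]^3\mid x_i+y_j+z_l=0\}, \]
and $\Lambda$ is an antichain in $[m]^3$ because the sum is strictly
increasing. There are $3m^2$ pairs of nonparallel lines, so
$b_2(\A)=3m^2-|\Lambda|$. Tightness gives
$|\Lambda|=3m^2-d_1d_2=\lceil3m^2/4\rceil$. By Griggs' theorem, $\Lambda$ is a
level $L$ with $|L-\frac32(m+1)|\leq\frac12$.

Let $i,j\in[m-1]$ and suppose that $l=L-1-i-j$ lies in $[m]$. Then $(i+1,j,l)$
and $(i,j+1,l)$ are both in $\Lambda$, so $x_{i+1}-x_i=y_{j+1}-y_j$. This
applies when $i+j=m$, since $m+2\leq L\leq2m+1$. If $m\geq3$ it also applies
when $i+j=m+1$, since then $L\geq m+3$. Hence all consecutive differences in
$X_\alpha$ and $X_\beta$ have the same value $\delta$, and by symmetry so do
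those in $X_\gamma$. Finally, $x_i+y_j+z_l=0$ on level $L$ shows that the
centers add up to $(\frac32(m+1)-L)\delta$.
\end{proof}

\section{Shi and Catalan Deformations for Type $I_2(n)$}
\label{se:Dihedral}

In this section $W$ has type $I_2(n)$ with $n\geq3$. The roots lie on $2n$
rays, and neighboring rays make the angle $\pi/n$. We first determine the
choices of root lengths that give a single antichain.

\begin{lemma} \label{lem:one-antichain}
Let $\Psi$ contain exactly one nonzero vector on each root line. If exactly
one pair in $\Psi$ is an antichain, then $n\in\{3,4,6\}$ and $\Psi$ is
crystallographic.
\end{lemma}

\begin{proof}
By Proposition~\ref{prop:antichain}, a pair $\{\beta,\gamma\}$ in $\Psi$ fails
to be an antichain exactly when all angles of the triangle $0,\beta,\gamma$
are multiples of $\pi/n$. We argue in three steps.

(1) Number the rays cyclically by $\mathbb Z/2n$, and let $J$ be the set of
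rays that meet $\Psi$. If $i\in J$ and $i-1\notin J$, then $i+n-1\in J$. The
vectors of $\Psi$ on the rays $i$ and $i+n-1$ make the angle $(n-1)\pi/n$. The
other two angles of their triangle add up to $\pi/n$, so this pair is an
antichain. Different $i$ give different pairs, so $J$ consists of $n$
consecutive rays. Write $\Psi=\{\beta_1,\dots,\beta_n\}$ in the order of these
rays, and put $r_j=\|\beta_j\|$. The unique antichain is
$\{\beta_1,\beta_n\}$.

(2) Put $[x]=\sin(x\pi/n)/\sin(\pi/n)$ and $\lambda=[2]=2\cos(\pi/n)$. Then
$[3]=\lambda^2-1$ and $[4]=\lambda^3-2\lambda$. For $i<j$ and
$(i,j)\neq(1,n)$, the law of sines gives
\begin{equation} \tag{**} \label{eq:sines}
 r_i/r_j=[x]/[y]\quad\hbox{for some integers $x,y\geq1$ with } x+y=n-(j-i).
\end{equation}
The pairs $(1,n-1)$ and $(2,n)$ give $r_1=r_{n-1}$ and $r_2=r_n$. If $n=3$,
all lengths are equal and $\Psi$ is a positive system of type $A_2$. If
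$n\geq4$, the pair $(2,n-1)$ gives $r_2/r_{n-1}=\lambda^{\pm1}$. After scaling
$\Psi$ and possibly reversing the numbering, we have
\[ r_1=r_{n-1}=1,\qquad r_2=r_n=\lambda. \]
For $n=4$ this is a positive system of type $B_2$.

(3) Let $n\geq5$. When $j=i+2$ in~\eqref{eq:sines}, we have $[y]=[x+2]$ and
\[ [x+2]/[x]=\cos(2\pi/n)+\sin(2\pi/n)\cot(x\pi/n)\leq[3]<\lambda^2 . \]
So neither $r_3/r_1$ nor $r_n/r_{n-2}$ equals $\lambda^2$. The pair $(3,n)$
gives $r_3\in\{1,\lambda^2\}$, and the pair $(1,n-2)$ gives
$r_{n-2}\in\{\lambda,\lambda^{-1}\}$. Therefore $r_3=1$ and
$r_{n-2}=\lambda$. Since $r_1=r_3$, the pair $(1,3)$ has $x=y$, so $n$ is
even. For $n=6$ the lengths alternate between $1$ and $\sqrt3$, and $\Psi$ is
a positive system of type $G_2$.

If $n\geq8$, the pair $(3,n-2)$ gives $\lambda=[x]/[y]$ with $x+y=5$. As
$[1]<[2]<[3]<[4]$ and $\lambda>1$, we need $\lambda=[4]$ or
$\lambda=[3]/[2]$. But $\lambda^2>3$, so $[4]>\lambda$, while
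$[3]/[2]=\lambda-\lambda^{-1}<\lambda$. This is a contradiction.
\end{proof}

The next lemma shows that a tight $3$-fold deformation has the symmetry that
is assumed in~\cite{CK}.

\begin{lemma} \label{lem:symmetry}
Every tight $3$-fold deformation $\A$ of type $I_2(n)$ has a translate whose
offsets are $X_\alpha=\{-c_\alpha,0,c_\alpha\}$, where $c_\alpha>0$ depends
only on the $W$-orbit of $\alpha$.
\end{lemma}

\begin{proof}
For $n=3$ this follows from Lemma~\ref{lem:A2}, since three centers with sum
zero are the values of a linear function on $\alpha,\beta,\gamma$. Let
$n\geq4$. Identify $V$ with $\mathbb C$, write $z=re^{\ii\psi}$, and put
$\psi_j=j\pi/n$ and $\alpha_j=\ii e^{\ii\psi_j}$ for $0\leq j<n$. With
$\varphi=\psi-\psi_j$, the $j$th mirror is the zero set of
\[ a_j=(z\mid\alpha_j)=\mathrm{Im}(e^{-\ii\psi_j}z)=r\sin\varphi . \]
We will use that a homogeneous polynomial vanishing on all $n$ mirrors is zero
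if its degree is $n-1$, and is a constant multiple of $r^n\sin n\psi$ if its
degree is $n$. Write
\[ \prod_{c\in X_{\alpha_j}}(x-c)=x^3+p_jx^2+q_jx+u_j . \]

\smallskip
\textbf{Step 1}: Lift the derivation of lowest degree. The map
$\theta_0(z)=\frac{z^{n+1}}{n+1}+\frac{z\bar z^{\,n}}{n-1}$ satisfies
\[ (\theta_0\mid\alpha_j)=(-1)^jr^{n+1}
 \left(\frac{\sin(n+1)\varphi}{n+1}-\frac{\sin(n-1)\varphi}{n-1}\right)
 =a_j^3\,G_j . \]
Here $G_j$ is a homogeneous polynomial of degree $n-2$, it is even in
$\varphi$, and Taylor expansion gives
\[ G_j=-\tfrac{2n}{3}(-1)^jr^{n-2}
 \left(1-\tfrac{\kappa}{2}\varphi^2+O(\varphi^4)\right),
 \qquad \kappa=\frac{n^2-4}{5}>1 . \]
Thus $\theta_0\in D(W,3)$. By (F2) there is an element
$\theta=\theta_0+\theta_1+\theta_2+\cdots$ of $D(\A)$, with $\theta_\nu$
homogeneous of degree $n+1-\nu$. We can write
\[ (\theta\mid\alpha_j)=(a_j^3+p_ja_j^2+q_ja_j+u_j)
   (G_j+G_{j,1}+G_{j,2}+\cdots), \]
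where $G_{j,\nu}$ is homogeneous of degree $n-2-\nu$, and is zero if this
number is negative.

\smallskip
\textbf{Step 2}: Arrange that $p_j=0$. The terms of degree $n$ give
$(\theta_1\mid\alpha_j)=p_ja_j^2G_j+a_j^3G_{j,1}$, so $\theta_1\in D(W,2)$. By
(F1), the part of $D(W,2)$ of degree $n$ has dimension two. It contains the
directional derivatives $\partial_v\theta_0$ for $v\in V$, because
\[ (\partial_v\theta_0\mid\alpha_j)
   =3(v\mid\alpha_j)a_j^2G_j+a_j^3\,\partial_vG_j . \]
Since $a_j$ does not divide $G_j$, these are nonzero for $v\neq0$. Hence
$\theta_1=\partial_v\theta_0$ for some $v$. Replace $\A$ by $\A+v$ and
$\theta(z)$ by $\theta(z-v)$. Then $\theta_1=0$, which forces $p_j=0$ and
$G_{j,1}=0$ for all $j$. The terms of degrees $n-1$ and $n-2$ now give
\[ (\theta_2\mid\alpha_j)=q_ja_jG_j+a_j^3G_{j,2},\qquad
   (\theta_3\mid\alpha_j)=u_jG_j+a_j^3G_{j,3}. \]

\smallskip
\textbf{Step 3}: Determine the $q_j$. For a fixed $\nu$, write
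$\theta_\nu(e^{\ii\psi})=(f(\psi)+\ii g(\psi))e^{\ii\psi}$ with $f,g$ real.
These functions and their derivatives are restrictions to the unit circle of
homogeneous polynomials of degree $n+2-\nu$. On the unit circle,
$(\theta_\nu\mid\alpha_j)$ is the function
$F_j(\varphi)=f\sin\varphi+g\cos\varphi$, and
\[ F_j(0)=g(\psi_j),\quad F_j'(0)=(f+g')(\psi_j),\quad
   F_j''(0)=(2f'+g''-g)(\psi_j). \]
Take $\nu=2$. Since $a_jG_j$ is odd in $\varphi$, Step 2 gives
\[ F_j(0)=F_j''(0)=0,\qquad F_j'(0)=-\tfrac{2n}{3}(-1)^jq_j . \]
So $g$ vanishes on the mirrors and is a multiple of $\sin n\psi$. Then $f'$
also vanishes on the mirrors, so $f=A+B\cos n\psi$ for constants $A$ and $B$.
If $n$ is odd, then $f(\psi+\pi)=-f(\psi)$ and so $A=0$. It follows that
$F_j'(0)=A+(-1)^jB'$ for a constant $B'$. Hence $q_j$ is independent of $j$ if
$n$ is odd, and depends only on the parity of $j$ if $n$ is even. In both
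cases it depends only on the $W$-orbit of $\alpha_j$.

\smallskip
\textbf{Step 4}: Show that $u_j=0$. Take $\nu=3$, so that $f$ and $g$ come
from polynomials of degree $n-1$. By Steps 1 and 2,
\[ F_j(0)=-\tfrac{2n}{3}(-1)^ju_j,\qquad F_j'(0)=0,\qquad
   F_j''(0)=-\kappa F_j(0). \]
The second equation says that $f+g'$ vanishes on the mirrors, so $f=-g'$. The
third then says that $g''-(\kappa-1)g$ vanishes on the mirrors, so
$g''=(\kappa-1)g$. As $\kappa>1$ and $g$ is periodic, $g=0$. Therefore
$u_j=0$, and $X_{\alpha_j}$ is the set of roots of $x^3+q_jx$.
\end{proof}

\begin{theorem} \label{thm:dihedral}
Let $W$ be of type $I_2(n)$ with $n\geq3$.
\begin{enumerate}
\item[(i)] $\Shi(\Psi)$ is tight if and only if $\Psi$ is crystallographic.
\item[(ii)] A $3$-fold deformation is tight if and only if it is a translate
of $\Cat(\Psi)$ with $\Psi$ crystallographic.
\end{enumerate}
In particular, such deformations exist only for $n=3,4,6$.
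\end{theorem}

\begin{proof}
The conditions are sufficient by (F5). We prove that they are necessary.

(i) Apply~\eqref{eq:order} with the mirrors listed first. The mirrors
contribute $n-1$, and each $H_{\beta,1}$ meets them in $n-1$ distinct points.
Thus
\[ b_2(\Shi(\Psi))=n^2-1+\sum_p(\mu_p-1), \]
where $p$ runs over the intersection points that lie on no mirror. Tightness
means $b_2=n^2$, so exactly one pair of lines meets off the mirrors. By
Proposition~\ref{prop:antichain}, exactly one pair in $\Psi$ is an antichain,
and Lemma~\ref{lem:one-antichain} applies.

(ii) By Lemma~\ref{lem:symmetry} we may assume that $\A=\Cat(\Psi)$, where
$\Psi$ consists of the vectors of the $W$-stable set
$\Phi'=\{\alpha/c_\alpha\mid\alpha\in\Phi\}$ that are positive on a chamber
$C$. The number of regions is
\[ 1+3n+(n+1)(2n-1)=2n(n+2), \]
so $C$ contains $n+2$ of them. The lines of $\A$ that meet $C$ are the $n$
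lines $H_{\beta,1}$ with $\beta\in\Psi$. By~\ref{se:count}, exactly one pair
of them meets in $C$. This is the pair given by the two simple roots in
$\Psi$, which make the angle $(n-1)\pi/n$. Now let $\{\beta,\gamma\}$ be any
antichain in $\Psi$. Its lines meet in some chamber $wC$, so
$\{w^{-1}\beta,w^{-1}\gamma\}$ is the pair of simple roots. Hence $\beta$ and
$\gamma$ make the angle $(n-1)\pi/n$, and in $\Psi$ only the simple roots do
so. Lemma~\ref{lem:one-antichain} applies again.
\end{proof}

\section{Nonexistence for Types $H_3$ and $H_4$}
\label{se:H}

Let $\tau=(1+\sqrt5)/2$. In a root system of type $I_2(5)$, let $\gamma_j$,
$j\in\mathbb Z/5$, be five roots such that $\gamma_{j+1}$ is obtained from
$\gamma_j$ by a fixed rotation through $2\pi/5$. There is one on each root
line, their sum is zero, and
\[ \gamma_{j-1}+\gamma_{j+1}=\tau^{-1}\gamma_j,\qquad
   \gamma_{j-2}+\gamma_{j+2}=-\tau\gamma_j . \]
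For an $m$-fold deformation $\A$ of this system write $X_j=X_{\gamma_j}$, and
put
\[ E(\A)=\sum_p\binom{\mu_p-1}{2}. \]
There are $10m^2$ pairs of nonparallel lines, so $b_2(\A)=10m^2-E(\A)$. Hence
$\A$ is tight if and only if $E(\A)=15m^2/4$ for $m$ even, or
$E(\A)=(15m^2+9)/4$ for $m$ odd.

\subsection{Remark} \label{rem:pentagon}
The five sides and five diagonals of a regular pentagon form a $2$-fold
deformation of type $I_2(5)$. Its five points of multiplicity four give
$E\geq15$, so it is tight by (F2). This is a familiar free arrangement, see
for instance~\cite{AYa}. It shows that Theorem~\ref{thm:dihedral}(i) does not
extend to deformations that omit mirrors, and that the $2$-fold deformations
of type $H_3$ cannot be excluded one root plane at a time. When the pentagon
is scaled so that parallel lines are at distance $1$, the centers of the five
sets $X_j$ add up to $\pm\sqrt5/2$. The next lemma shows that this
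irrationality is unavoidable.

\begin{lemma} \label{lem:pentagon}
Let $\A$ be an $m$-fold deformation of type $I_2(5)$ in which each $X_j$ is an
arithmetic progression with difference $1$. Let $s$ be the sum of the five
centers. If $m\geq3$, or if $m=2$ and $s$ is rational, then $\A$ is not tight.
\end{lemma}

\begin{proof}
Let $T=\sum_p\binom{\mu_p}{3}$ be the number of concurrent triples of lines,
so that $E(\A)\leq T$. Each of the ten three-element subsets of $\mathbb Z/5$
is uniquely of the form $\{j-e,j,j+e\}$ with $e\in\{1,2\}$. We call $j$ its
\emph{middle} and $\{j-e,j+e\}$ its \emph{outer pair}. Every pair of indices
is the outer pair of exactly one subset. Three lines with offsets
$a\in X_{j-e}$, $b\in X_{j+e}$ and $c\in X_j$ are concurrent if and only if
\begin{equation} \tag{$\dagger$} \label{eq:concurrent}
 a+b=\lambda c,\qquad\hbox{where $\lambda=\tau^{-1}$ if $e=1$ and
 $\lambda=-\tau$ if $e=2$.}
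\end{equation}

\smallskip
\textbf{Step 1}: The case $m\geq3$. Suppose that $(a,b,c)$ and $(a',b',c')$
solve~\eqref{eq:concurrent} for the same $j$ and $e$. Then $c-c'$ and
$\lambda(c-c')$ are both integers, so $c=c'$. Hence each subset accounts for
at most $m$ concurrent triples, and $E(\A)\leq10m$. For $m\geq3$ this is less
than $15m^2/4$.

\smallskip
\textbf{Step 2}: Reduce the case $m=2$ to rational offsets. We must show that
$E(\A)<15$. Write $X_j=\{y_j,y_j+1\}$, so that $\sum_jy_j$ is rational. Let
$K=\mathbb Q(\tau)$, and choose a $K$-linear map $\pr:\mathbb R\to K$ with
$\pr(1)=1$. Replace each $y_j$ by $\pr(y_j)$. This preserves $\sum_jy_j$ and
every solution of~\eqref{eq:concurrent}. By~\eqref{eq:order} it does not
increase $b_2$, so it does not decrease $E$. We may therefore assume that
$y_j\in K$.

For $y=p+q\tau$ with $p,q\in\mathbb Q$, put $\xi(y)=q$. Then
$\sum_j\xi(y_j)=0$. The vectors $v$ with $(v\mid\gamma_j)\in K$ for all $j$
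form a $\mathbb Q$-vector space $U$ of dimension four. Consider the linear map
\[ U\to\Big\{(q_j)\in\mathbb Q^5\ \Big|\ \sum_jq_j=0\Big\},\qquad
   v\mapsto\big(\xi((v\mid\gamma_j))\big)_j . \]
If $v$ is in its kernel, then all $(v\mid\gamma_j)$ are rational. So are all
$\tau^{-1}(v\mid\gamma_j)=(v\mid\gamma_{j-1})+(v\mid\gamma_{j+1})$, and hence
$v=0$. The map is thus a bijection. After a translation of $\A$ by a suitable
vector of $U$, all offsets are rational.

\smallskip
\textbf{Step 3}: Count the concurrent triples. With rational offsets,
\eqref{eq:concurrent} holds if and only if $c=0$ and $a=-b$. Let
$Z=\{j\mid 0\in X_j\}$. A subset with middle $j$ and outer pair $\{i,i'\}$
contributes nothing to $T$ if $j\notin Z$, and contributes
$|X_i\cap(-X_{i'})|\leq2$ if $j\in Z$. Each $j$ is the middle of two subsets.

\textit{Case 1:} If $|Z|\leq3$, then $T\leq12$.

\textit{Case 2:} If $|Z|=4$, let $i\notin Z$. Of the eight subsets with middle
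in $Z$, four have an outer pair $\{i,i'\}$ containing $i$. Each of these
contributes at most $1$, since $0$ lies in $-X_{i'}$ but not in $X_i$. So
$T\leq4+8=12$.

\textit{Case 3:} If $|Z|=5$, then $X_j=\{0,\epsilon_j\}$ with
$\epsilon_j=\pm1$. The origin contributes $\binom42=6$ to $E(\A)$. The
concurrent triples at other points correspond to the pairs $\{i,i'\}$ with
$\epsilon_i=-\epsilon_{i'}$, and there are at most $2\cdot3=6$ such pairs.

In every case $E(\A)\leq12<15$.
\end{proof}

\begin{theorem} \label{thm:H}
Let $W$ be of type $H_3$ or $H_4$ and let $m\geq2$. Then every $m$-fold
deformation $\A$ satisfies $b_2(\A)>\sum_{i<j}d_id_j$. In particular, $\A$ is
not tight and its cone is not free.
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:local}, it is enough to derive a contradiction from
the assumption that every $\A_P$ is tight. Choose simple roots
$\alpha_1,\alpha_2,\alpha_3$ with
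\[ (\alpha_1\mid\alpha_2)=-\tau/2,\qquad (\alpha_2\mid\alpha_3)=-1/2,\qquad
   (\alpha_1\mid\alpha_3)=0, \]
and let $s_1,s_2$ be the reflections in $\alpha_1,\alpha_2$. The element
$\rho=s_2s_1$ has order five. It rotates the root plane $P_0$ spanned by
$\alpha_1$ and $\alpha_2$, which has type $I_2(5)$, through $2\pi/5$. For
$j\in\mathbb Z/5$ put $\gamma_j=\rho^j\alpha_2$ and $\beta_j=\rho^j\alpha_3$.
Since $\rho\alpha_3=s_2\alpha_3=\alpha_3+\alpha_2$, we have
\[ \gamma_j+\beta_j+(-\beta_{j+1})=0 . \]
These three roots span the image under $\rho^j$ of the plane spanned by
$\alpha_2$ and $\alpha_3$, which is a root plane of type $A_2$.

Apply Lemma~\ref{lem:A2} to these five planes. The sets $X_{\gamma_j}$,
$X_{\beta_j}$ and $X_{\beta_{j+1}}$ are arithmetic progressions with a common
difference. Consecutive planes share a root, so the difference is the same for
all $j$, and after a dilation it is $1$. Let $x(\alpha)$ denote the center of
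$X_\alpha$. The same lemma gives
\[ x(\gamma_j)+x(\beta_j)-x(\beta_{j+1})\in\{0,\pm\tfrac12\}. \]
When we sum over $j\in\mathbb Z/5$, the terms involving the $\beta_j$ cancel.
Hence $\sum_jx(\gamma_j)$ is rational. By Lemma~\ref{lem:pentagon},
$\A_{P_0}$ is not tight, which is the desired contradiction.
\end{proof}

\section{Criterion for Tight Deformations}
\label{se:Criterion}

We now combine the preceding results.

\begin{theorem} \label{thm:criterion}
Let $W$ be an irreducible finite reflection group of rank $\ell\geq2$.
\begin{enumerate}
\item[(i)] A $2$-fold deformation that contains the mirrors is tight if and
only if it is $\Shi(\Psi)$ with $\Psi$ crystallographic.

\item[(ii)] A $3$-fold deformation is tight if and only if it is a translate
of $\Cat(\Psi)$ with $\Psi$ crystallographic.

\item[(iii)] If $\ell\geq3$ and $m\geq2$, then $W$ has a tight $m$-fold
deformation if and only if $W$ is a Weyl group.
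\end{enumerate}
\end{theorem}

The proof uses two lemmas that pass from the root planes to $V$.

\begin{lemma} \label{lem:planes}
Let $\Psi$ contain exactly one nonzero vector on each root line. If
$\Psi\cap P$ is crystallographic for every root plane $P$ of type $I_2(n)$
with $n\geq3$, then $\Psi$ is crystallographic.
\end{lemma}

\begin{proof}
In a root plane of type $I_2(2)$, the set $\Psi\cap P$ consists of two
orthogonal vectors, so it is crystallographic as well. Any two vectors of
$\Phi'=\Psi\cup-\Psi$ lie in a common root plane. Hence $\Phi'$ is stable
under its reflections and has integral Cartan numbers, so it is a
crystallographic root system. For the same reason, if $\beta,\gamma\in\Psi$
and $\beta+\gamma\in\Phi'$, then $\beta+\gamma\in\Psi$. A subset with this
property that contains exactly one of each pair of opposite roots is a
positive system \cite[Chapter VI, \S1.7]{B}.
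\end{proof}

\begin{lemma} \label{lem:linear}
Let $x:\Phi\to\mathbb R$ agree with a linear function on each root plane. Then
$x$ is the restriction of a linear function on $V$.
\end{lemma}

\begin{proof}
After subtracting a linear function, we may assume that $x$ vanishes on the
simple roots. If $\beta$ is a positive root that is not simple, there is a
simple root $\alpha$ with $(\beta\mid\alpha)>0$. Then $s_\alpha\beta$ is a
positive root of smaller height, and $\beta$ lies in the root plane spanned by
$\alpha$ and $s_\alpha\beta$. Induction on the finitely many heights gives
$x(\beta)=0$, and then $x(-\beta)=0$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:criterion}}
\quad

$\Leftarrow)$ In all three parts this is (F5).

$\Rightarrow)$ Let $\A$ be tight. By Proposition~\ref{prop:local}, every
$\A_P$ is tight.

(i) Write $\A=\Shi(\Psi)$, and apply Theorem~\ref{thm:dihedral}(i) and
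Lemma~\ref{lem:planes}.

(ii) Since $W$ is irreducible, every root lies in a root plane of type
$I_2(n)$ with $n\geq3$. By Theorem~\ref{thm:dihedral}(ii), each $X_\alpha$ has
the form $x(\alpha)+\{-c_\alpha,0,c_\alpha\}$ with $c_\alpha>0$, and $x$ is
linear on every such plane. It is also linear on the planes of type $I_2(2)$,
because $x(-\alpha)=-x(\alpha)$. By Lemma~\ref{lem:linear} we can translate
$\A$ so that $x=0$. Then $\A=\Cat(\Psi)$, where
$\Psi=\{\alpha/c_\alpha\mid\alpha\in\Phi^+\}$ for a positive system $\Phi^+$.
Theorem~\ref{thm:dihedral}(ii) and Lemma~\ref{lem:planes} show that $\Psi$ is
crystallographic.

(iii) The irreducible finite reflection groups of rank at least three that are
not Weyl groups have type $H_3$ or $H_4$ \cite{H}, and these are excluded by
Theorem~\ref{thm:H}. \qed

\begin{corollary} \label{cor:extension}
Let $W$ be irreducible, and suppose that either $\ell\geq3$ and $m\geq2$, or
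$\ell=2$ and $m=3$. The Coxeter arrangement of $W$ with constant multiplicity
$m$ has a free extension, over $\mathbb R$ or over $\mathbb C$, if and only if
$W$ is a Weyl group.
\end{corollary}

\begin{proof}
Combine Theorem~\ref{thm:criterion}, Proposition~\ref{prop:local} and
Remark~\ref{rem:complex}.
\end{proof}

\subsection{Consequences}
In rank two, a deformation is tight exactly when it has $(1+d_1)(1+d_2)$
regions, and otherwise it has more. So for $n=5$ and $n\geq7$, every $3$-fold
deformation of type $I_2(n)$ has more than $2n(n+2)$ regions, and every
$2$-fold deformation containing the mirrors has more than $(n+1)^2$. For
$W$-invariant $3$-fold deformations this is in agreement with the excess of
dominant regions found in~\cite{CK}. In higher rank our results concern the
characteristic polynomial, and Theorem~\ref{thm:H} locates the failure in its
coefficient $b_2$. Table~\ref{ta:summary} lists what has been proved, together
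with the dihedral cases that we leave open. The positive entry for $I_2(5)$ is
the pentagon of Remark~\ref{rem:pentagon}.

\begin{table}[h]
\caption{Existence of tight $m$-fold deformations}
\label{ta:summary}
\begin{tabular}{|c||c|c|c|c|}
\hline
Type & $m=2$, with mirrors & $m=2$ & $m=3$ & $m\geq4$ \\
\hline\hline
crystallographic & yes & yes & yes & yes \\ \hline
$H_3$, $H_4$ & no & no & no & no \\ \hline
$I_2(5)$ & no & yes & no & open \\ \hline
$I_2(n)$, $n\geq7$ & no & open & no & open \\ \hline
\end{tabular}
\end{table}

\end{document}
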